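\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|_\lambda}
\DeclareMathOperator{\trace}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof for 2D Euler and gSQG with Kraichnan noise]
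{A short proof of strong well-posedness for\\ 2D Euler and gSQG with rough Kraichnan noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagnara and Galeati proved strong existence and pathwise uniqueness for the 2D Euler and
generalized SQG equations with Kraichnan transport noise of any regularity $\alpha\in(0,1)$,
for data in $L^p\cap\dot H^{-1}$, down to the critical value of $p$. We give a short,
self-contained proof, with the same parameters and uniqueness classes. The dissipation caused
by the noise is computed in closed form from the Poisson kernel. It yields a contraction
estimate for linear transport equations, from which both existence and uniqueness follow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is about the stochastic active scalar equations
\begin{equation}\label{eq:spde}
\begin{cases}
\dd\theta+u\cdot\nabla\theta\dd t+\circ\dd W\cdot\nabla\theta=0,\\
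u=K\theta\coloneqq-\nabla^\perp\Lambda^{\beta-2}\theta,\qquad \theta|_{t=0}=\theta_0,
\end{cases}
\end{equation}
on $[0,T]\times\R^2$, with $\Lambda=(-\Delta)^{1/2}$ and $T<\infty$ arbitrary. For $\beta=0$
this is the vorticity equation of 2D Euler, and for $\beta\in(0,1)$ it is the generalized
Surface Quasi-Geostrophic (gSQG) equation. The noise is the divergence-free Kraichnan field
\cite{Kra} of regularity $\alpha\in(0,1)$, that is, the centered Gaussian field with
\begin{equation}\label{eq:cov}
\E[W_t(x)\otimes W_s(y)]=(s\wedge t)\,C(x-y),\qquad
C(z)=\frac1{2\pi}\int_{\R^2}\langle k\rangle^{-2-2\alpha}P_k^\perp e^{ik\cdot z}\dd k .
\end{equation}
Here $\langle k\rangle=(1+|k|^2)^{1/2}$ and $P_k^\perp$ projects onto the line orthogonal to $k$.

Without noise, the forced Euler equations can have several solutions with the same $L^p$
initial vorticity \cite{Vis}. Coghi and Maurelli \cite{CM} discovered that $W$ dissipates the
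$\dot H^{-1}$-norm on average, with a gain of $1-\alpha$ derivatives, and used this to prove
pathwise uniqueness. Their method was developed for Euler in \cite{JL1} and for gSQG in
\cite{JL2,BGM}, always with $\alpha\le1/2$. Bagnara and Galeati \cite{BG} reached all
$\alpha\in(0,1)$ and critical data. Since then, Galeati, Luongo and Pappalettera \cite{GLP} have
treated data in $L^r\cap L^p$, for Euler and for constitutive laws of order zero, and Luo and Tang
\cite{LT} have treated $L^2$ data on the torus. In these three works, solutions are obtained as
limits of viscous nonlinear SPDEs. Our purpose is to prove the two main theorems of \cite{BG} by
a more direct route, which does not rely on any estimate from the papers above.

\subsection{Main results and comments}

The critical exponent (see \cite[Rem.~1.7]{BG}) and the solution space are
\[
p_\star=\frac1{1-\alpha-\beta/2},\qquad
\cX=L^\infty_{\omega,t}L^p\cap L^2_{\omega,t}(\dot H^{-1}\cap\dot H^{-\alpha}).
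\]
Solutions are understood as in Definition~\ref{def:solution}.

\begin{theorem}[2D Euler; {\cite[Thm.~1.1]{BG}}]\label{thm:euler}
Suppose that $\alpha\in(0,1)$, $\beta=0$, $p_\star\le p<\infty$ and
$\theta_0\in L^p\cap\dot H^{-1}$. Then \eqref{eq:spde} has a probabilistically strong solution in
$\cX$, and solutions in $\cX$ are pathwise unique.
\end{theorem}

\begin{definition}
The class $\cU^{p_\star}$ consists of the processes $\theta\in L^\infty_{\omega,t}(L^1+L^\infty)$
which, for each $\eps>0$, can be written as $\theta^>+\theta^<$ with
$\|\theta^>\|_{L^\infty_{\omega,t}L^{p_\star}}\le\eps$ and $\theta^<\in L^\infty_{\omega,t}L^q$
for some $q=q(\eps)\in(p_\star,\infty)$.
\end{definition}

\begin{theorem}[gSQG; {\cite[Thm.~1.3]{BG}}]\label{thm:gsqg}
Suppose that $\alpha,\beta\in(0,1)$, $\alpha+\beta\le1$, $p_\star\le p<\infty$ and
$\theta_0\in L^p\cap\dot H^{-1}$. Then \eqref{eq:spde} has a probabilistically strong solution in
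$\cX\cap\,\cU^{p_\star}$, and solutions in $\cX\cap\,\cU^{p_\star}$ are pathwise unique.
\end{theorem}

\begin{remark}[Comparison with the original proof]
The argument of \cite{BG} imports two substantial ingredients. One is the coercivity of the
noise term, with bounds that survive regularization. It comes from splitting a kernel in physical
space into three parts, estimated in \cite[Lem.~4.3 and 4.5]{CM} and \cite[Lem.~3.1]{JL1}. The
elementary Lemma~\ref{lem:flux} replaces all three. The other is the strong well-posedness and
$L^q$ theory of the viscous nonlinear SPDE, adapted from \cite[Lem.~3.2 and 4.7]{BGM}. This is not
needed here, since all our approximating equations are linear. We also do without the momentum
formulation of gSQG and without spatial truncation of the data. The convergence of viscous
approximations, \cite[Thm.~3.2]{BG}, is a separate statement which we neither use nor reprove.
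\end{remark}

\subsection{Main ideas of proof}

As in \cite{CM}, we estimate differences of solutions in $\dot H^{-1}$. As in
\cite[Sec.~3]{GGM}, we write the effect of the noise on this norm as a Fourier multiplier, which
we call $-\gamma$. In polar coordinates, $\gamma$ involves only the classical integral
\begin{equation}\label{eq:newton}
\frac1\pi\int_0^{2\pi}\frac{\sin^2\psi\dd\psi}{R^2-2rR\cos\psi+r^2}=\frac1{R^2},\qquad 0\le r<R,
\end{equation}
which is Newton's shell theorem in $\R^4$. The outcome is
\[
\gamma(n)=\frac12\int_{|n|}^\infty\Big(1-\frac{|n|^2}{\rho^2}\Big)
\frac{\rho\dd\rho}{\langle\rho\rangle^{2+2\alpha}},
\]
and this is visibly comparable to $\langle n\rangle^{-2\alpha}$. By monotonicity,
\eqref{eq:newton} also controls the frequency cutoffs needed for It\^o's formula. The closest
computation we know of is by Chaudhary, Koley and Prohl \cite[Sec.~4]{CKP}, who derive a discrete
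coercivity estimate on the torus from the positivity of a truncated integral of the same kind.

The second idea is to freeze the velocity. Let $\theta^i$ be transported by $K\eta^i$ and $W$,
for given processes $\eta^1,\eta^2$, and set $\xi=\theta^1-\theta^2$ and $g=\nabla\Lambda^{-2}\xi$.
The drifts enter the balance of $\|\xi\|_{\dot H^{-1}}^2$ through
\[
\langle\theta^2K(\eta^1-\eta^2),g\rangle+\langle\xi K\eta^1,g\rangle .
\]
The first term only needs the H\"older and Sobolev inequalities. The second equals
$\langle\nabla K\eta^1,g\otimes g\rangle$. Sharing the derivatives equally between the two copies
of $\xi$ in this way is the key observation of \cite{BG}, and we use their exponents. At the
critical exponent we also use the splitting into a small critical part and a subcritical part, and
the weak--strong argument for Euler, both from \cite{BGM,BG}. It follows that $\eta\mapsto\theta$
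contracts distances in a suitably weighted norm, and we conclude by Picard iteration. Strong
solutions were already deduced from a stability estimate in \cite{JL3,BG}, there applied to
nonlinear approximations.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the estimates for the noise and for the nonlinearity, and ends
with the contraction estimate. Existence is proved in Section~\ref{sec:existence} and uniqueness
in Section~\ref{sec:uniqueness}. Appendix~\ref{app} gives the standard construction of solutions
to the linear equation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

We treat both theorems together, so from now on
\[
\alpha\in(0,1),\qquad 0\le\beta\le1-\alpha,\qquad p_\star\le p<\infty .
\]
We write $\nabla^\perp=(-\partial_2,\partial_1)$, $q'=q/(q-1)$ and
$\hat f(n)=\cF f(n)=(2\pi)^{-1}\int f(x)e^{-in\cdot x}\dd x$. The Fourier multiplier with symbol
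$m$ is $m(D)$. The norms of $H^s$ and $\dot H^s$ are $\|\langle n\rangle^s\hat f\|_{L^2}$ and
$\||n|^s\hat f\|_{L^2}$, and $H^\infty=\bigcap_sH^s$. The bracket $\langle\cdot,\cdot\rangle$ is
the integral of a product, or the duality extending it. All processes are progressively
measurable, $L^q_{\omega,t}E$ means $L^q(\Omega\times[0,T];E)$, and for processes ``a.e.'' refers to
$\P\otimes\mathrm dt$.

The space $V=\dot H^{-1}\cap\dot H^{-\alpha}=\dot H^{-1}\cap H^{-\alpha}$ is a Hilbert space with
norm $\|\xi\|_V=\|\nabla\Lambda^{-2}\xi\|_{H^{1-\alpha}}$. Comparing symbols gives
\begin{equation}\label{eq:V}
\|K\xi\|_{H^{1-\alpha-\beta}}^2\le\|\xi\|_V^2\le\|\xi\|_{\dot H^{-1}}^2+\|\xi\|_{H^{-\alpha}}^2
\le2\|\xi\|_V^2 .
\end{equation}

From harmonic analysis we use the embedding $H^s\subset L^{2/(1-s)}$ for $0\le s<1$, the
boundedness of the Riesz transforms on $L^r$ for $1<r<\infty$, and the Kato--Ponce inequality
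\cite[Thm.~1]{GO}: if $1<r<\infty$, $2\le q_1,q_2<\infty$ and $1/r=1/q_1+1/q_2$, then
\begin{equation}\label{eq:KP}
\|\Lambda^\beta(fg)\|_{L^r}\lesssim
\|\Lambda^\beta f\|_{L^{q_1}}\|g\|_{L^{q_2}}+\|f\|_{L^{q_2}}\|\Lambda^\beta g\|_{L^{q_1}}
\end{equation}
for Schwartz functions, and hence by density for $f,g\in H^\infty$. For $\beta=0$ this is
H\"older's inequality.

\subsection{SPDE in It\^o form}

By \eqref{eq:cov}, the Cameron--Martin space of $W_1$ consists of the divergence-free fields in
$H^{1+\alpha}$, with squared norm $(2\pi)^{-1}\|\cdot\|_{H^{1+\alpha}}^2$. Fix a real orthonormal
basis $(\sigma_j)$ of it. Then $W=\sum_j\sigma_jB^j$ with independent Brownian motions $B^j$, and
$\int\langle g,\mathrm dW\rangle=\sum_j\int\langle g,\sigma_j\rangle\dd B^j$; see
\cite[Sec.~2]{GL}. Parseval's identity reads
\begin{equation}\label{eq:parseval}
\sum_j|\langle g,\sigma_j\rangle|^2
=2\pi\int_{\R^2}\langle k\rangle^{-2-2\alpha}|P_k^\perp\hat g(k)|^2\dd k,
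\qquad g\in H^{-1-\alpha}(\R^2;\mathbb C^2).
\end{equation}
The radial spectrum of the noise is the measure $\mu$ on $(0,\infty)$ given by
\begin{equation}\label{eq:mu}
\mu(\mathrm d\rho)=\tfrac12\rho\langle\rho\rangle^{-2-2\alpha}\dd\rho,\qquad
\mu([R,\infty))=c_0\langle R\rangle^{-2\alpha},\qquad c_0=\frac1{4\alpha}.
\end{equation}
Polar coordinates give $C(0)=c_0I$, so the It\^o correction in \eqref{eq:spde} is
$\frac{c_0}2\Delta\theta$.

It is convenient to allow an arbitrary flux $f$ in place of $\theta u$. We say that a process
$\xi$ \emph{solves the problem with data $(\xi_0,f)$} if, for each $\varphi\in C_c^\infty$, a.e.
\begin{equation}\label{eq:weak}
\langle\xi_t,\varphi\rangle=\langle\xi_0,\varphi\rangle
+\int_0^t\Big[\langle f_s,\nabla\varphi\rangle+\frac{c_0}2\langle\xi_s,\Delta\varphi\rangle\Big]\dd s
+\int_0^t\langle\xi_s\nabla\varphi,\mathrm dW_s\rangle .
\end{equation}
The following notion is that of \cite[Def.~2.1]{BG}.

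\begin{definition}\label{def:solution}
Let $W$ be a Wiener process with covariance \eqref{eq:cov} on a filtered probability space
satisfying the usual conditions. A \emph{solution} of \eqref{eq:spde} is an
$L^1_{\rm loc}$-valued progressive process $\theta$ with two properties.
\begin{enumerate}
\item[i)] Almost surely, $\theta$ is continuous in time as a distribution,
$\theta\in L^2_tH^{-1-\alpha}$, and $\theta$, $K\theta$, $\theta K\theta$ lie in
$L^1_tL^1_{\rm loc}$.
\item[ii)] For each $\varphi\in C_c^\infty$, almost surely, $\theta$ satisfies \eqref{eq:weak} with
data $(\theta_0,\theta K\theta)$ for all $t\in[0,T]$.
\end{enumerate}
It is \emph{probabilistically strong} if it is adapted to the augmented filtration of $W$.
\end{definition}

\subsection{Estimates for the noise covariance}

For $n\ne0$, let $e_\psi$ be the unit vector at angle $\psi$ from $n$. Given a weight $w\ge0$ on
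$\R^2\setminus\{0\}$, put
\[
A_\rho w(n)=\frac1\pi\int_0^{2\pi}w(n-\rho e_\psi)\sin^2\psi\dd\psi,\qquad
F_w(n)=\int_0^\infty|n|^2\big(A_\rho w(n)-w(n)\big)\,\mu(\mathrm d\rho).
\]
Note that $\pi^{-1}\sin^2\psi\dd\psi$ is a probability measure. Let $w_\ast(n)=|n|^{-2}$ and
$\gamma=-F_{w_\ast}$.

\begin{lemma}\label{lem:flux}
For every $n\neq0$,
\begin{equation}\label{eq:gamma}
\gamma(n)=\int_{|n|}^\infty\Big(1-\frac{|n|^2}{\rho^2}\Big)\mu(\mathrm d\rho),\qquad
\frac{3c_0}{16}\langle n\rangle^{-2\alpha}\le\gamma(n)\le c_0\langle n\rangle^{-2\alpha}.
\end{equation}
Moreover, $|F_w(n)|\lesssim_{\alpha,L}\langle n\rangle^{-2\alpha}$ for every
$w\in C^2(\R^2\setminus\{0\})$ such that
\begin{equation}\label{eq:weights}
0\le w\le w_\ast,\qquad |D^2w(n)|\le L|n|^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le r<R$, the Fourier series of the Poisson kernel is
\[
\frac{R^2-r^2}{R^2-2rR\cos\psi+r^2}=1+2\sum_{j\ge1}\Big(\frac rR\Big)^j\cos j\psi .
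\]
Its integral against $\pi^{-1}\sin^2\psi=(1-\cos2\psi)/(2\pi)$ is $1-r^2/R^2$. This proves
\eqref{eq:newton}, that is,
\begin{equation}\label{eq:shell}
A_\rho w_\ast(n)=\max(|n|,\rho)^{-2}\qquad\text{for }\rho\ne|n|.
\end{equation}
The formula for $\gamma$ follows. It shows that
$\frac34\mu([2|n|,\infty))\le\gamma(n)\le\mu([|n|,\infty))$, and \eqref{eq:mu} gives the bounds.

Now assume \eqref{eq:weights}. By \eqref{eq:shell}, both $|n|^2A_\rho w(n)$ and $|n|^2w(n)$ lie
in $[0,1]$. For $\rho\le|n|/2$, Taylor's formula gives
$|A_\rho w(n)-w(n)|\lesssim L\rho^2|n|^{-4}$, because the linear term changes sign under
$\psi\mapsto\psi+\pi$. Therefore
\[
|F_w(n)|\lesssim_L\int_0^\infty\min\Big(1,\frac{\rho^2}{|n|^2}\Big)\mu(\mathrm d\rho)
\lesssim_\alpha\min(1,|n|^{-2\alpha}),
\]
since $\mu$ is finite, $\mu(\mathrm d\rho)\le\rho^{-1-2\alpha}\dd\rho$ and $0<\alpha<1$.
\end{proof}

For $\lambda\ge1$, define
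\[
\|\xi\|_\lambda^2=\int_{\R^2}\big(\gamma(n)+\lambda|n|^{-2}\big)|\hat\xi(n)|^2\dd n,\qquad
\tn{\xi}^2=\E\int_0^Te^{-\lambda t}\|\xi_t\|_\lambda^2\dd t .
\]
By \eqref{eq:V} and \eqref{eq:gamma}, these are equivalent norms on $V$ and on $L^2_{\omega,t}V$,
and
\begin{equation}\label{eq:lambda}
\|\xi\|_V\lesssim_\alpha\|\xi\|_\lambda,\qquad
\|\xi\|_{\dot H^{-1}}\le\lambda^{-1/2}\|\xi\|_\lambda\qquad\text{for all }\lambda\ge1 .
\end{equation}

\begin{proposition}[Energy inequality]\label{prop:energy}
Let $\xi\in L^2_{\omega,t}H^{-\alpha}$ solve the problem with data $\xi_0\in\dot H^{-1}$ and
$f\in L^2_{\omega,t}H^{\alpha-1}$. Then $\xi$ agrees a.e.\ with an adapted process which is
continuous in $H^{-3}$ and satisfies \eqref{eq:weak} for all $t$. Moreover
$\xi\in L^2_{\omega,t}V$, and for every $\lambda\ge1$
\begin{equation}\label{eq:energy}
\tn{\xi}^2\le\|\xi_0\|_{\dot H^{-1}}^2
+2\,\E\int_0^Te^{-\lambda t}\langle f_t,\nabla\Lambda^{-2}\xi_t\rangle\dd t .
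\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: The quadratic variation.}
Let $h\in H^{-\alpha}$. The Fourier transform of $\nabla\cdot(h\sigma_j)$ at $n$ is
$\frac i{2\pi}\langle n\,h\,e^{-in\cdot x},\sigma_j\rangle$. Hence, by \eqref{eq:parseval},
\[
\sum_j\big|\cF[\nabla\cdot(h\sigma_j)](n)\big|^2
=\frac1{2\pi}\int_{\R^2}\langle k\rangle^{-2-2\alpha}|P_k^\perp n|^2|\hat h(n+k)|^2\dd k .
\]
Integrate this against a weight $w(n)$ satisfying \eqref{eq:weights}, and replace $n$ by $n-k$.
For $k=\rho e_\psi$ we have $|P_k^\perp(n-k)|^2=|P_k^\perp n|^2=|n|^2\sin^2\psi$, so Tonelli's
theorem gives
\begin{equation}\label{eq:HS}
\sum_j\big\|\sqrt w(D)\nabla\cdot(h\sigma_j)\big\|_{L^2}^2
=\int_{\R^2}\big(F_w(n)+c_0|n|^2w(n)\big)|\hat h(n)|^2\dd n .
\end{equation}
For $w=\langle n\rangle^{-6}$, this and Lemma~\ref{lem:flux} show that
$\sum_j\|\nabla\cdot(h\sigma_j)\|_{H^{-3}}^2\lesssim\|h\|_{H^{-\alpha}}^2$. Consequently
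\[
\xi_0+\int_0^t\Big(\frac{c_0}2\Delta\xi_s-\nabla\cdot f_s\Big)\dd s
-\sum_j\int_0^t\nabla\cdot(\xi_s\sigma_j)\dd B^j_s
\]
is an $H^{-3}$-valued semimartingale belonging to $L^2(\Omega;C([0,T];H^{-3}))$. Using
\eqref{eq:weak} for a countable set of $\varphi$ dense in $H^3$, we see that it equals $\xi$ a.e.
This is the required version.

\textit{Step 2: It\^o's formula with a cutoff.}
Take $\chi\in C_c^\infty(\R;[0,1])$ with $\chi(0)=1$, and for $N\ge1$ set
\[
m_N(n)=|n|^{-1}\chi\big(N^{-1}\log|n|\big),\qquad w_N=m_N^2 .
\]
The weights $w_N$ satisfy \eqref{eq:weights} with $L$ independent of $N$, and $m_N(D)$ is bounded
from $H^{-3}$ to $L^2$. Apply It\^o's formula for the squared norm in a Hilbert space
\cite[Ch.~4]{DPZ} to $e^{-\lambda t}\|m_N(D)\xi_t\|_{L^2}^2$. The stochastic term has mean zero,
by the moment bounds of Step~1 and the Burkholder--Davis--Gundy inequality. The Laplacian cancels
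the term $c_0|n|^2w_N$ in \eqref{eq:HS}. Discarding the nonnegative value at time $T$, we obtain
\begin{equation}\label{eq:energyN}
\E\int_0^Te^{-\lambda t}\!\int_{\R^2}(\lambda w_N-F_{w_N})|\hat\xi_t|^2\dd n\dd t
\le\|\xi_0\|_{\dot H^{-1}}^2+2\,\E\int_0^Te^{-\lambda t}\langle f_t,\nabla w_N(D)\xi_t\rangle\dd t .
\end{equation}

\textit{Step 3: Removing the cutoff.}
Let $Y_N=\E\int_0^T\!\int w_N|\hat\xi_t|^2\dd n\dd t$, which is finite. Uniformly in $N$, we have
\[
|F_{w_N}|\lesssim\langle n\rangle^{-2\alpha},\qquad
\langle n\rangle^{2-2\alpha}|n|^2w_N^2\le w_N+\langle n\rangle^{-2\alpha}.
\]
Thus \eqref{eq:energyN} and the duality between $H^{\alpha-1}$ and $H^{1-\alpha}$ give
$Y_N\lesssim1+Y_N^{1/2}$, so $Y_N$ is bounded. Since $w_N\to w_\ast$ pointwise, Fatou's lemma
gives $\xi\in L^2_{\omega,t}\dot H^{-1}$, and so $\xi\in L^2_{\omega,t}V$.

By dominated convergence, first in $\psi$ and then in $\rho$, we have $F_{w_N}\to-\gamma$
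pointwise. Likewise $\nabla w_N(D)\xi\to\nabla\Lambda^{-2}\xi$ in $L^2_{\omega,t}H^{1-\alpha}$.
One more use of dominated convergence turns \eqref{eq:energyN} into \eqref{eq:energy}.
\end{proof}

\subsection{Functional estimates for the nonlinearity}

Given $q\in[p_\star,\infty)$, define $\tau\in(0,1]$ and $q_1,q_2\in[2,\infty)$ by
\[
\tau=\frac{p_\star}q,\qquad
\frac1{q_1}=\frac{1-\tau(1-\alpha-\beta)}2,\qquad \frac1{q_2}=\frac{1-\tau(1-\alpha)}2 .
\]
Then $1/q_1+1/q_2=1/q'$. For $\eta\in V$ and $g\in H^{1-\alpha}$, H\"older's inequality, the
Sobolev embedding, \eqref{eq:V} and interpolation give
\begin{equation}\label{eq:holder}
\big\||K\eta|\,|g|\big\|_{L^{q'}}\le\|K\eta\|_{L^{q_1}}\|g\|_{L^{q_2}}
\lesssim_q\|\eta\|_V\,\|g\|_{H^{1-\alpha}}^{\tau}\|g\|_{L^2}^{1-\tau}.
\end{equation}
Take $q=p$. If $\theta\in L^p$, then the product $\theta K\eta$ is integrable against every
$g\in H^{1-\alpha}$, and
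\begin{equation}\label{eq:product}
\|\theta K\eta\|_{H^{\alpha-1}}\lesssim\|\theta\|_{L^p}\|\eta\|_V .
\end{equation}

Call a set $S$ of functions on $\R^2$ \emph{tame} if, for each $\eps>0$, there are
$q\in(p_\star,\infty)$ and $M<\infty$ such that every $\theta\in S$ can be written as
\begin{equation}\label{eq:tame}
\theta=\theta^>+\theta^<,\qquad\|\theta^>\|_{L^{p_\star}}\le\eps,\qquad\|\theta^<\|_{L^q}\le M .
\end{equation}
Letting $\eps$ run through $1,\frac12,\frac13,\dots$, we see that a process in $\cU^{p_\star}$
takes its values a.e.\ in a tame set.

\begin{lemma}\label{lem:trilinear}
Let $S$ be tame. There is $\lambda(S)\ge1$ such that, for all $\lambda\ge\lambda(S)$,
$\theta\in S\cap V$, $\eta\in V$ and $\xi\in L^p\cap V$,
\begin{subequations}
\begin{align}
|\langle\theta K\eta,\nabla\Lambda^{-2}\xi\rangle|&\le\tfrac18\|\eta\|_\lambda\|\xi\|_\lambda,
\label{eq:tri1}\\
|\langle\xi K\theta,\nabla\Lambda^{-2}\xi\rangle|&\le\tfrac18\|\xi\|_\lambda^2 .\label{eq:tri2}
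\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Let $g=\nabla\Lambda^{-2}\xi$. The pairing in \eqref{eq:tri1} is $\int\theta G$ with
$G=K\eta\cdot g$. By \eqref{eq:holder} and \eqref{eq:lambda},
\begin{equation}\label{eq:G}
\|G\|_{L^{q'}}\le C_q\,\lambda^{-(1-p_\star/q)/2}\|\eta\|_\lambda\|\xi\|_\lambda
\qquad\text{for all }q\in[p_\star,\infty),
\end{equation}
with $C_q$ independent of $\lambda$. Splitting $\theta$ as in \eqref{eq:tame}, we get
\[
\Big|\int\theta G\Big|\le\big(C_{p_\star}\eps+C_qM\lambda^{-(1-p_\star/q)/2}\big)
\|\eta\|_\lambda\|\xi\|_\lambda .
\]
Choose $\eps$ small, which fixes $q>p_\star$ and $M$, and then $\lambda$ large. This proves
\eqref{eq:tri1}.

By \eqref{eq:product}, both sides of \eqref{eq:tri2} are continuous in $\xi\in L^p\cap V$. After
mollifying $\xi$, we may therefore assume that $g\in H^\infty$. Since $\xi=-\nabla\cdot g$ and
$\partial_ig_j=\partial_jg_i$,
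\[
\xi g=-\nabla\cdot(g\otimes g)+\tfrac12\nabla|g|^2 .
\]
The field $K\theta\in L^2$ is divergence free, so it is orthogonal to the last term. Hence
\[
\langle\xi K\theta,g\rangle=\langle\theta,G\rangle,\qquad\text{where now}\quad
G=-\sum_{i,j}\nabla_i^\perp\partial_j\Lambda^{-2}\,\Lambda^\beta(g_ig_j)\in H^\infty .
\]
The boundedness of the Riesz transforms and \eqref{eq:KP} give
$\|G\|_{L^{q'}}\lesssim_q\|\Lambda^\beta g\|_{L^{q_1}}\|g\|_{L^{q_2}}$. As
$|\Lambda^\beta g|=|K\xi|$, it follows from \eqref{eq:holder} and \eqref{eq:lambda} that $G$
satisfies \eqref{eq:G} with $\eta=\xi$. Cutting $G$ off at infinity shows that the duality
$\langle\theta,G\rangle$ is the integral $\int\theta G$, and we conclude as before.
\end{proof}

\begin{corollary}[Contraction estimate]\label{cor:contraction}
For $i=1,2$, let $\theta_0^i\in\dot H^{-1}$ and $\eta^i\in L^2_{\omega,t}V$, and let
$\theta^i\in\cX$ solve the problem with data $(\theta_0^i,\theta^iK\eta^i)$. Suppose that
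$\eta^1\in S_1$ and $\theta^2\in S_2$ a.e., where $S_1,S_2$ are tame. Then, for
$\lambda\ge\max(\lambda(S_1),\lambda(S_2))$,
\[
\tn{\theta^1-\theta^2}\le2\|\theta_0^1-\theta_0^2\|_{\dot H^{-1}}+\tfrac12\tn{\eta^1-\eta^2}.
\]
\end{corollary}

\begin{proof}
Set $\xi=\theta^1-\theta^2$ and $\eta=\eta^1-\eta^2$. Then $\xi$ solves the problem with data
\begin{equation}\label{eq:difference}
\xi_0=\theta_0^1-\theta_0^2,\qquad f=\xi K\eta^1+\theta^2K\eta,
\end{equation}
and $f\in L^2_{\omega,t}H^{\alpha-1}$ by \eqref{eq:product}. Proposition~\ref{prop:energy} and
Lemma~\ref{lem:trilinear} give
\[
\tn{\xi}^2\le\|\xi_0\|_{\dot H^{-1}}^2+\tfrac14\tn{\xi}^2+\tfrac14\tn{\eta}\,\tn{\xi}.
\]
Solving this quadratic inequality, we find
$\tn{\xi}\le\frac2{\sqrt3}\|\xi_0\|_{\dot H^{-1}}+\frac13\tn{\eta}$.
\end{proof}

\section{Strong existence via Picard iteration}\label{sec:existence}

Fix $\theta_0\in L^p\cap\dot H^{-1}$ and any probability space carrying $W$. In this section the
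filtration is the augmented filtration of $W$. The iterates will take values in the set of
functions weakly majorized by $\theta_0$ in the following Hardy--Littlewood--P\'olya sense:
\[
S_0=\big\{\theta\in L^p:\ \|(|\theta|-R)_+\|_{L^p}\le\|(|\theta_0|-R)_+\|_{L^p}
\text{ for all }R\ge0\big\}.
\]
This set is convex, closed and bounded in $L^p$. It is therefore weakly compact, and closed under
limits of sequences in the sense of distributions. It is invariant under volume-preserving
diffeomorphisms, and by Jensen's inequality it contains the mollifications of $\theta_0$.

The set $S_0$ is also tame. If $p>p_\star$, take $\theta^>=0$ and $q=p$. If $p=p_\star$, take
$\theta^<=\max(-R,\min(\theta,R))$ and $q=2p$; then
\[
\|\theta^<\|_{L^{2p}}^2\le R\|\theta_0\|_{L^p},\qquad
\|\theta^>\|_{L^p}\le\|(|\theta_0|-R)_+\|_{L^p}\to0\quad\text{as }R\to\infty .
\]
These decompositions depend continuously on $\theta$, so every $S_0$-valued process belongs to
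$L^\infty_{\omega,t}L^p\cap\,\cU^{p_\star}$.

We need the following existence statement for linear transport, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:linear}
Let $\zeta\in S_0\cap L^2$, and let $b\in L^2_{\omega,t}L^2$ be divergence free. Then there is an
$S_0$-valued process $\theta\in L^\infty_{\omega,t}L^2$ which solves the problem with data
$(\zeta,\theta b)$.
\end{lemma}

\begin{theorem}\label{thm:existence}
Equation \eqref{eq:spde} has a probabilistically strong solution
$\theta\in\cX\cap\,\cU^{p_\star}$ with values in $S_0$.
\end{theorem}

\begin{proof}
\textit{Step 1: The iteration.}
Choose mollifications $\zeta_\ell$ of $\theta_0$ with
$\|\zeta_\ell-\theta_0\|_{\dot H^{-1}}\le2^{-\ell}$. They belong to
$S_0\cap L^2\cap\dot H^{-1}$. Set $\theta^{(0)}=0$, and suppose that an $S_0$-valued process
$\theta^{(\ell)}\in\cX$ has been defined. Then $K\theta^{(\ell)}\in L^2_{\omega,t}L^2$ by
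\eqref{eq:V}. Lemma~\ref{lem:linear} provides an $S_0$-valued solution
$\theta^{(\ell+1)}\in L^\infty_{\omega,t}L^2$ of the problem with data
$(\zeta_{\ell+1},\theta^{(\ell+1)}K\theta^{(\ell)})$. By \eqref{eq:product} and
Proposition~\ref{prop:energy}, it belongs to $\cX$.

Let $\lambda=\lambda(S_0)$ and $d_\ell=\tn{\theta^{(\ell+1)}-\theta^{(\ell)}}$.
Corollary~\ref{cor:contraction} gives $d_\ell\le3\cdot2^{-\ell}+\frac12d_{\ell-1}$ for $\ell\ge1$,
whence $d_\ell\le(d_0+3\ell)2^{-\ell}$. This is summable. So $\theta^{(\ell)}$ converges to a
process $\theta$, both in $L^2_{\omega,t}V$ and a.e.\ in $V$. By weak compactness of $S_0$, we
have a.e.\ that $\theta\in S_0$ and $\theta^{(\ell)}\rightharpoonup\theta$ weakly in $L^p$. In
particular $\theta\in\cX\cap\,\cU^{p_\star}$.

\textit{Step 2: Passage to the limit.}
The terms of \eqref{eq:weak} other than the flux converge in $L^2_{\omega,t}$; for the stochastic
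integral this follows from \eqref{eq:parseval}. For the flux, write
\[
\langle\theta^{(\ell+1)}K\theta^{(\ell)}-\theta K\theta,\nabla\varphi\rangle
=\langle\theta^{(\ell+1)}K(\theta^{(\ell)}-\theta),\nabla\varphi\rangle
+\langle\theta^{(\ell+1)}-\theta,K\theta\cdot\nabla\varphi\rangle .
\]
The first term tends to zero in $L^2_{\omega,t}$ by \eqref{eq:product}. So does the second, by weak
convergence in $L^p$ and dominated convergence, since
$K\theta\cdot\nabla\varphi\in L^2_{\omega,t}L^{p'}$ by \eqref{eq:holder}. Thus $\theta$ solves the
problem with data $(\theta_0,\theta K\theta)$.

Replace $\theta$ by its continuous version from Proposition~\ref{prop:energy}. Since $S_0$ is
weakly compact, almost every path stays in $S_0$ at all times and is weakly continuous in $L^p$.
Being adapted, $\theta$ is then progressive as an $L^p$-valued process. The integrability
conditions in Definition~\ref{def:solution} follow from $\theta\in\cX$, \eqref{eq:V} and
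\eqref{eq:holder}.
\end{proof}

\section{Pathwise uniqueness}\label{sec:uniqueness}

Theorem~\ref{thm:existence} gives the existence part of both main results. Solutions are
continuous in time as distributions, so for uniqueness it is enough to prove equality a.e.

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Let $\theta^2\in\cX$ be any solution, on any filtered probability space. Let $\theta^1$ be the
solution built from the same $W$ and $\theta_0$ in Theorem~\ref{thm:existence}; it is also a
solution for the given filtration. It suffices to show that $\xi=\theta^1-\theta^2$ vanishes.

As in \eqref{eq:difference}, $\xi$ solves the problem with data
$(0,\,\xi K\theta^1+\theta^2K\xi)$. Since $\beta=0$, the field
$K\xi=-\nabla^\perp\Lambda^{-2}\xi$ is pointwise orthogonal to $\nabla\Lambda^{-2}\xi$. The term
$\theta^2K\xi$ therefore drops out of \eqref{eq:energy}. As $\theta^1$ takes values in $S_0$,
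estimate \eqref{eq:tri2} with $\lambda=\lambda(S_0)$ gives $\tn{\xi}^2\le\frac14\tn{\xi}^2$.
This norm is finite, so $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gsqg}]
Let $\theta^1,\theta^2\in\cX\cap\,\cU^{p_\star}$ be solutions on the same filtered probability
space, with the same $W$ and $\theta_0$. Each takes its values a.e.\ in a tame set.
Corollary~\ref{cor:contraction} with $\eta^i=\theta^i$ gives
$\tn{\theta^1-\theta^2}\le\frac12\tn{\theta^1-\theta^2}$ for large $\lambda$. Hence
$\theta^1=\theta^2$.
\end{proof}

\appendix
\section{A technical lemma}\label{app}

We solve the linear equation by the usual method of smooth flows and weak limits; compare
\cite{FGP,GL}. We use Kunita's theorem \cite[Thm.~4.6.5]{Kun} in the following form. Consider an
It\^o equation on $\R^2$ with a progressive drift and a spatially homogeneous Wiener field.
Suppose that the drift, the covariance and each of their space derivatives are bounded by
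deterministic constants. Then the solutions form an adapted flow of smooth diffeomorphisms, whose
gradient solves the differentiated equation.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $\varrho_N$ be a standard radial mollifier at scale $1/N$, and set
\[
\sigma_j^N=\varrho_N*\sigma_j,\qquad
b_t^N=\mathbf 1_{\{\|b_t\|_{L^2}\le N\}}\,\varrho_N*b_t .
\]
These fields are divergence free, and $b^N\to b$ in $L^2_{\omega,t}L^2$. The noise
$\sum_j\sigma_j^NB^j$ has covariance $C^N=\varrho_N*\varrho_N*C$, and $C^N(0)=c_NI$ with
$c_N\to c_0$. By Kunita's theorem, the equation
\[
\dd X_t=b_t^N(X_t)\dd t+\sum_j\sigma_j^N(X_t)\dd B_t^j,\qquad X_0(x)=x,
\]
generates a flow of diffeomorphisms. The flow preserves volume. Indeed, $C^N$ is divergence free
as well, so It\^o's formula gives
\[
\dd\log\det\nabla X_t=-\frac12\sum_j\trace\big[(\nabla\sigma_j^N)^2\big](X_t)\dd t
=\frac12\sum_{i,l}\partial_i\partial_lC^N_{il}(0)\dd t=0 .
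\]
Thus $\theta_t^N=\zeta\circ X_t^{-1}$ lies in $S_0$ and has the same $L^2$-norm as $\zeta$, and
$\langle\theta_t^N,\varphi\rangle=\int\zeta\,\varphi(X_t)\dd x$. Apply It\^o's formula to
$\varphi(X_t(x))$ and integrate against $\zeta$. This gives
\begin{equation}\label{eq:approx}
\langle\theta_t^N,\varphi\rangle=\langle\zeta,\varphi\rangle
+\int_0^t\Big\langle\theta_s^N,\,b_s^N\cdot\nabla\varphi+\frac{c_N}2\Delta\varphi\Big\rangle\dd s
+\int_0^t\langle\varrho_N*(\theta_s^N\nabla\varphi),\mathrm dW_s\rangle,
\end{equation}
first for compactly supported $\zeta\in L^2$ by the stochastic Fubini theorem, and then for all
$\zeta\in L^2$ by approximation.

The progressive processes with values in $\{h\in S_0:\|h\|_{L^2}\le\|\zeta\|_{L^2}\}$ form a closed,
bounded, convex subset of $L^2_{\omega,t}L^2$. Along a subsequence, $\theta^N$ therefore converges
weakly to a process $\theta$ in this set. In the same space,
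$\varrho_N*(\theta^N\nabla\varphi)\rightharpoonup\theta\nabla\varphi$ weakly and
$b^N\cdot\nabla\varphi\to b\cdot\nabla\varphi$ strongly. By \eqref{eq:parseval}, the stochastic
integral is a bounded linear map from the progressive processes in $L^2_{\omega,t}L^2$ to
$L^2_{\omega,t}$, so it is weakly continuous. Hence each term of \eqref{eq:approx} converges
weakly in $L^1_{\omega,t}$, and the limit is \eqref{eq:weak} with data $(\zeta,\theta b)$.
\end{proof}

\end{document}
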